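\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\hd}{\dim_{\mathrm H}}
\title{Discrete Markov spectra with rational limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Markov's constants $\sqrt{9n^2-4}/n$ increase to $3$, and the constants attached to generalized Markov numbers accumulate at the larger integers. We prove that this phenomenon is not tied to integers: for many non-integral rational numbers $\rho$, the number $\sqrt{\rho^2N^2-4}/N$ is the Lagrange constant of a quadratic irrational for infinitely many integers $N$. This gives rational points in the part of the Lagrange spectrum above $3$ that has measure zero. For instance, $3+2/(3m^2)$ is a Lagrange constant for every Markov number $m$. We construct a set of such rational points whose closure has asymptotically the same Hausdorff dimension as the whole spectrum near $3$, has dimension one below Freiman's constant, and contains a half-line. At each point of this set, the forms that have this Markov constant and attain their minimum make up a family of positive Hausdorff dimension.
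\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Background}
For an irrational number $\alpha$ and a real indefinite binary quadratic form $Q$ of discriminant $D$, put
\[
\mathcal L(\alpha)=\limsup_{q\to\infty}\frac1{q\|q\alpha\|},\qquad
\mathcal M(Q)=\sup_{(x,y)\in\mathbb Z^2\setminus\{0\}}\frac{\sqrt D}{|Q(x,y)|},
\]
where $\|\cdot\|$ is the distance to $\mathbb Z$. The finite values of these constants form the \emph{Lagrange spectrum} $\mathcal L$ and the \emph{Markov spectrum} $\mathcal M$. Both sets are closed, and $\mathcal L\subset\mathcal M$ \cite{CF}. They begin with a sequence indexed by the \emph{Markov numbers}, the entries of the positive integer solutions of $x^2+y^2+z^2=3xyz$.

\begin{theorem}[Markov \cite{Markov}]
The elements of $\mathcal L$ below $3$, and likewise those of $\mathcal M$, are the numbers $\sqrt{9m^2-4}/m$ with $m$ a Markov number. Each is the Lagrange constant of a quadratic irrational.
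\end{theorem}

Gyoda \cite{Gyoda} found similar families below every integer $K\geq3$. Write $K=3+k_1+k_2+k_3$ with integers $k_i\geq0$, and let $n$ be the $i$-th entry of a positive integer solution of
\[
x^2+y^2+z^2+k_1yz+k_2zx+k_3xy=Kxyz.
\]
He proved that $\sqrt{(Kn-k_i)^2-4}/n$ is the Lagrange constant of a quadratic irrational. He also realized the limit $K$ by uncountably many sequences, which come from lines of irrational slope.

Much is known about the size of the spectra above $3$. They contain a half-line \cite{Hall}, which starts at Freiman's constant $c_F=4.5278\ldots$ (see \cite{CF}). Moreira \cite{Moreira} proved that
\[
d(t):=\hd\bigl(\mathcal L\cap(-\infty,t)\bigr)=\hd\bigl(\mathcal M\cap(-\infty,t)\bigr)
\]
is continuous, and positive exactly for $t>3$. Its behavior near $3$ is determined in \cite{EGMR}, and it first reaches $1$ at $t_1=3.334384\ldots$ \cite{MMPV}. For recent work on the interior and the boundary of the spectra between $t_1$ and $c_F$, see \cite{Intervals,EMM}.

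Far less is known about the arithmetic nature of the points of the spectra. Between $3$ and $t_1$ the spectra have measure zero, and their dimension tends to zero at $3$. The Lagrange constant of a quadratic irrational is always irrational. To our knowledge, no rational point of $\mathcal M\cap(3,t_1)$ has been recorded. It is therefore natural to ask whether $3$ is isolated among the rational points of the spectra, and whether families of Markov's type can only accumulate at integers.

\subsection{Main Results}
We answer both questions in the negative. The following definition isolates the property of the number $3$ that we are looking for.

\begin{definition}
A rational number $\rho>0$ is a \emph{Markov level} if there are infinitely many positive integers $N$ such that $\rho N\in\mathbb Z$ and
\[
\frac{\sqrt{\rho^2N^2-4}}{N}
\]
is the Lagrange constant of a quadratic irrational.
\end{definition}

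Every Markov level lies in $\mathcal L$, because $\mathcal L$ is closed. The smallest one is $3$, and Gyoda's theorem with $k_i=0$ shows that all larger integers are Markov levels. We also measure how many forms realize a given constant. For $\rho>0$, set
\[
E(\rho)=\bigl\{\alpha\in\mathbb R\ \big|\ |(x-\alpha y)(x-(\alpha-\rho)y)|\geq1\text{ for all }(x,y)\in\mathbb Z^2\setminus\{0\}\bigr\}.
\]
Up to scaling and $GL(2,\mathbb Z)$-equivalence, the forms occurring here are exactly those that have Markov constant $\rho$ and attain their minimum. One equivalence class accounts for only countably many $\alpha$. For $\rho\leq3$ one has $\hd E(\rho)=0$, since the numbers with Lagrange constant at most $3$ form a set of dimension zero \cite{SS3,Moreira}.

Our first result attaches rational points above $3$ to every Markov number.

\begin{theorem}[Theorem \ref{thm:markov-levels}, Corollary \ref{cor:all-m}]\label{main1}
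For every Markov number $m$,
\[
3+\frac{2}{3m^2}\in\mathcal L.
\]
Suppose that $m\geq5$, and put $U_0=1$, $U_1=3m$ and $U_{n+1}=3mU_n-U_{n-1}$. Then
\[
\rho_{m,n}:=3+\frac{2U_{n-1}}{mU_n}
\]
is a Markov level for every $n\geq1$, and $\hd E(\rho_{m,n})>0$ for every $n\geq2$.
\end{theorem}

Let $\mathcal R$ be the set of Markov levels $\rho$ with $\hd E(\rho)>0$. The second result says that, near $3$, these rational points are numerous enough to account for almost all of the dimension of the spectra.

\begin{theorem}[Theorem \ref{thm:near3}, Corollary \ref{cor:near3}]\label{main2}
There is an absolute constant $C>1$ such that the following statements hold for all sufficiently small $\varepsilon>0$.
\begin{itemize}
\item[(1)] We have
\[
d(3+\varepsilon/C)\leq\hd\overline{\mathcal R\cap(3,3+\varepsilon)}\leq d(3+\varepsilon),
\]
and the ratio of the two bounds tends to $1$ as $\varepsilon\to0$.
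\item[(2)] For all $H$ sufficiently large in terms of $\varepsilon$, the set $\mathcal R\cap(3,3+\varepsilon)$ contains at least $H^{d(3+\varepsilon/C)}$ numbers of denominator at most $H$.
\end{itemize}
\end{theorem}

The same construction works higher up in the spectra.

\begin{theorem}[Theorem \ref{thm:higher}]\label{main3}
The closure of $\mathcal R$ meets $[23/6,25/6]\subset(3,c_F)$ in a set of Hausdorff dimension one, and it contains $[8,\infty)$.
\end{theorem}

The mechanism is as follows. A word $W$ and its reversal $W^*$ define continued fractions with the same denominator. We fold both words infinitely many times, following the same arbitrary sequence of instructions. The two resulting irrationals differ by exactly $[0;W]-[0;W^*]$, whatever the instructions are. Placing their expansions back to back gives a bi-infinite sequence with a rational value at the center. It remains to choose $W$ so that the center gives the largest value.

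The identity for a single fold is a form of the folding lemma of Mend\`es France \cite{MF}; see also \cite{vdPS}. The closest earlier results that we know are those of Crisp and Moran \cite{CM}, who obtained the Markov constants $\sqrt{9+4/m^2}$, and of Schmidt and Sheingorn \cite{SS}, who obtained further formulas for constants above $3$ in terms of Markov numbers. The Crisp--Moran constant turns out to be the first member of our family with limit $3+2/(3m^2)$. The Cantor sets used for Theorem \ref{main2} are of the kind used in \cite{Moreira,EGMR}. Approximating points of a Cantor set by rationals obtained from closing up their expansions is an idea found in \cite{BFR}. Lagrange constants of rational translates are studied, with a different aim, by Tseng \cite{Tseng}.

Our results concern constants above $3$. They settle neither Frobenius's uniqueness conjecture nor its equal-parameter version in \cite{Gyoda}, and we do not determine all rational points of the spectra.

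\subsection{Organization}
Section \ref{sec:classical} collects the known results that we use. Section \ref{sec:joins} proves the translation identity and derives a criterion for membership in $\mathcal R$. Section \ref{sec:markov} applies it to Markov numbers and proves Theorem \ref{main1}. Section \ref{sec:distribution} proves Theorems \ref{main2} and \ref{main3}. Section \ref{sec:questions} compares the results with the uniqueness conjecture and states two questions.

\section{Continued Fractions and the Classical Spectra}\label{sec:classical}
This section fixes notation and states the results that are used without proof.

\subsection{Words and the Perron Identity}
A \emph{word} is a finite or infinite sequence of positive integers, and $W^*$ is the reversal of $W$. For a finite or right-infinite word $W$, put $\xi(W)=[0;W]$. If $W$ is finite, we write $|W|$ for its length and $q(W)$ for the denominator of $\xi(W)$. For finite words $W,R$, a positive integer $c$ and a real number $z\geq1$, we have the standard relations
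\begin{gather}
[0;W,z]=\xi(W)+\frac{(-1)^{|W|}}{q(W)^2\,(z+\xi(W^*))},\label{eq:tail}\\
q(W,c,R)=q(W)\,q(R)\,\bigl(c+\xi(W^*)+\xi(R)\bigr),\label{eq:continuant}\\
q(W^*)=q(W),\qquad q(W)q(R)\leq q(WR)\leq2q(W)q(R).\label{eq:mult}
\end{gather}
If two words both begin with $W$, their images under $\xi$ differ by at most $q(W)^{-2}$.

The \emph{value} of a bi-infinite word $\mathbf c=(c_i)_{i\in\mathbb Z}$ at the position $i$ is
\[
\ell_i(\mathbf c)=c_i+[0;c_{i+1},c_{i+2},\dots]+[0;c_{i-1},c_{i-2},\dots].
\]
It is smaller than $c_i+2$. We put $L(\mathbf c)=\sup_i\ell_i(\mathbf c)$.

\begin{theorem}[Perron identity; see \cite{CF}]\label{thm:perron}
Let $\alpha=[c_0;c_1,\dots]$ and $\beta=-[0;c_{-1},c_{-2},\dots]$. Then the form $(x-\alpha y)(x-\beta y)$ has Markov constant $L(\mathbf c)$. If $\mathbf c$ is periodic, then $\alpha$ is a quadratic irrational and $\mathcal L(\alpha)=L(\mathbf c)$.
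\end{theorem}

Since $\alpha-\beta=\ell_0(\mathbf c)$, it follows that $\alpha\in E(\rho)$ whenever $L(\mathbf c)=\ell_0(\mathbf c)=\rho$.

\subsection{Markov Words}
Throughout the paper, $a=(2,2)$ and $b=(1,1)$. We call $a$ and $b$ \emph{letters}.

\begin{theorem}[\cite{Markov,Frobenius}; see also \cite{CF,Aigner}]\label{thm:markov-word}
Let $m\geq5$ be a Markov number. There is a palindrome $w$, possibly empty, in the letters $a$ and $b$ such that $q(2,w,2)=m$ and the periodic word $\mathbf c$ with period $wab$ satisfies $L(\mathbf c)=\sqrt{9m^2-4}/m<3$.
\end{theorem}

For $m=5,13,29$ one can take $w$ to be the empty word, $b$ and $a$, respectively.

\subsection{Gauss--Cantor Sets}
Let $B$ be a finite set of at least two finite words, none of which is a prefix of another. We denote by $\mathcal K(B)$ the set of all $\xi(R)$ such that $R$ is an infinite concatenation of elements of $B$. Hall \cite{Hall} proved that every real number is the sum of an integer and two elements of $\mathcal K(\{1,2,3,4\})$, and Good \cite{Good} proved that $\hd\mathcal K(\{1,2\})>0.53$.

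\begin{theorem}[Moreira \cite{Moreira,Moreira2}]\label{thm:sum}
If $F_1$ and $F_2$ are real M\"obius transformations with no pole in $[0,1]$, then
\[
\hd\bigl(F_1(\mathcal K(B))-F_2(\mathcal K(B))\bigr)=\min\{1,\,2\hd\mathcal K(B)\}.
\]
\end{theorem}

This is the dimension formula for the sum of two $C^2$ regular Cantor sets, one of which is not essentially affine. The set $\mathcal K(B)$ is regular and not essentially affine \cite[Proposition 1]{Moreira}, and both properties are preserved by smooth changes of coordinate.

\begin{proposition}[{\cite[Proposition 9.7]{Falconer}}]\label{prop:ifs}
Let $S_1,\dots,S_k$ be contractions of a compact interval with pairwise disjoint images. Suppose that $|S_i(y)-S_i(y')|\geq r_i|y-y'|$ with $r_i>0$, and that $\sum_ir_i^\delta\geq1$. Then the attractor has Hausdorff dimension at least $\delta$.
\end{proposition}

Put $\gamma=\log\frac{3+\sqrt5}2$. For $r>0$, let $\omega(r)$ be the positive solution of
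\begin{equation}\label{eq:omega}
e^{-r\omega}=\gamma\omega.
\end{equation}
Thus $r\omega(r)$ is the value of the Lambert function at $r/\gamma$. As $r\to\infty$,
\begin{equation}\label{eq:omega-asymptotic}
\omega(r)\sim\frac{\log r}{r},\qquad\omega'(r)=-\frac{\omega(r)^2}{1+r\omega(r)}\sim-\frac{\log r}{r^2}.
\end{equation}

\begin{theorem}[\cite{EGMR}]\label{thm:EGMR}
As $r\to\infty$, we have $d(3+e^{-r})=2\omega(r)+O(r^{-2}\log r)$.
\end{theorem}

\section{Joins of Words and the Translation Identity}\label{sec:joins}
This section associates a rational number with a finite word, together with a Cantor set of bi-infinite words that take this number as a value.

\subsection{Joins}
Let $R=(r_1,r_2,\dots)$ be a finite or right-infinite word of length at least two. Put
\[
\widehat R=\begin{cases}(1,r_1-1,r_2,r_3,\dots)&\text{if }r_1\geq2,\\(r_2+1,r_3,\dots)&\text{if }r_1=1.\end{cases}
\]
Then
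\begin{equation}\label{eq:complement}
\xi(\widehat R)=1-\xi(R),
\end{equation}
and so $q(\widehat R)=q(R)$ if $R$ is finite. We say that $\widehat R$ is obtained by \emph{complementing the beginning} of $R$. For a finite or left-infinite word $W$, \emph{complementing the end} produces $W^\circ:=(\widehat{W^*})^*$. If $W$ is finite, then $W^\circ$ is the second continued fraction expansion of the rational number $\xi(W)$, and $|W^\circ|=|W|\pm1$.

A \emph{block} is a word of even length that either has length at least four or equals $(2,2)$. In a block, the two complementations change disjoint sets of entries.

\begin{definition}
Let $(W_i)$ be a finite or infinite sequence of blocks, and let $c_i$ be integers with $|c_i|\geq3$. The \emph{chain}
\[
\cdots\diamond_{c_0}W_0\diamond_{c_1}W_1\diamond_{c_2}W_2\diamond_{c_3}\cdots
\]
is the word obtained as follows. For each $i$, insert the entry $|c_i|-1$ between $W_{i-1}$ and $W_i$. Then complement the beginning of $W_i$ if $c_i>0$, and the end of $W_{i-1}$ if $c_i<0$. The position of an inserted entry is called a \emph{join}.
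\end{definition}

We use the same rule when the word on either side of a join is infinite. A finite chain is again a block, and brackets may be inserted in a chain at will. Reversal acts by $(W\diamond_cR)^*=R^*\diamond_{-c}W^*$.

\begin{example}
For words $u$ and $v$ of even length,
\begin{equation}\label{eq:ab}
(2,u,2)\diamond_3(2,v,2)=(2,\,u\,ab\,v,\,2),\qquad(2,u,2)\diamond_{-3}(2,v,2)=(2,\,u\,ba\,v,\,2).
\end{equation}
\end{example}

\begin{lemma}\label{lem:join}
Let $W$ be a block and let $|c|\geq3$.
\begin{itemize}
\item[(1)] If $R$ is a block or a right-infinite word, then
\[
\xi(W\diamond_cR)=\xi(W)+\frac1{q(W)^2\,\bigl(c+\xi(W^*)-\xi(R)\bigr)}.
\]
\item[(2)] If $R$ is a block, then $q(W\diamond_cR)=q(W)\,q(R)\,|c+\xi(W^*)-\xi(R)|$.
\item[(3)] If $P$ and $R$ are right-infinite, the value of $P^*\diamond_cR$ at the join is $|c+\xi(P)-\xi(R)|$.
\end{itemize}
\end{lemma}

\begin{proof}
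If $c>0$, then $W\diamond_cR=(W,c-1,\widehat R)$, and $[c-1;\widehat R]=c-\xi(R)$ by \eqref{eq:complement}. Now (1) and (2) follow from \eqref{eq:tail} and \eqref{eq:continuant}.

If $c<0$, then $W\diamond_cR=(W^\circ,-c-1,R)$. The word $W^\circ$ has odd length, and it has the same $\xi$ and $q$ as $W$. Moreover, \eqref{eq:complement} gives
\[
(-c-1)+\xi((W^\circ)^*)+\xi(R)=-\bigl(c+\xi(W^*)-\xi(R)\bigr).
\]
So (1) and (2) follow from the same two formulas. Part (3) is immediate from \eqref{eq:complement} for both signs of $c$.
\end{proof}

\subsection{The Translation Identity}
Let $\sigma=(\sigma_1,\sigma_2,\dots)$ be a finite or infinite sequence of signs $\pm1$. For a block $W$, define the \emph{folded word}
\[
W[\sigma]=W\diamond_{3\sigma_1}W^*\diamond_{3\sigma_2}W\diamond_{3\sigma_3}W^*\diamond\cdots.
\]
If $\sigma$ has length $j$, this chain consists of $j+1$ blocks. For $\lambda\geq3$, put
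\[
\langle\sigma\rangle_\lambda=\cfrac1{\lambda\sigma_1-\cfrac1{\lambda\sigma_2-\cdots}},\qquad\langle\varnothing\rangle_\lambda=0.
\]
The maps $y\mapsto1/(\pm\lambda-y)$ are contractions of $[-1,1]$, so $\langle\sigma\rangle_\lambda$ is well defined. For nonempty $\sigma$, we have
\begin{equation}\label{eq:bracket}
\langle-\sigma\rangle_\lambda=-\langle\sigma\rangle_\lambda,\qquad\frac1{\lambda+1}\leq\sigma_1\langle\sigma\rangle_\lambda\leq\frac1{\lambda-1}.
\end{equation}

\begin{proposition}[Translation identity]\label{prop:translation}
Let $W$ be a block and put $q=q(W)$. For every sign sequence $\sigma$,
\[
\xi(W[\sigma])=\xi(W)+\frac{\langle\sigma\rangle_{3q}}q.
\]
Consequently,
\[
\xi(W[\sigma])-\xi(W^*[\sigma])=\xi(W)-\xi(W^*).
\]
If $\sigma$ is finite, then also $q(W[\sigma])=q(W^*[\sigma])$.
\end{proposition}

\begin{proof}
For finite $\sigma$ we use induction on the length, treating $W$ and $W^*$ together. The empty sequence is clear. Let $\sigma'=(\sigma_2,\sigma_3,\dots)$. Then $W[\sigma]=W\diamond_{3\sigma_1}W^*[\sigma']$, and the induction hypothesis gives
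\[
3\sigma_1+\xi(W^*)-\xi(W^*[\sigma'])=\frac{3q\sigma_1-\langle\sigma'\rangle_{3q}}q=\frac1{q\,\langle\sigma\rangle_{3q}}.
\]
Lemma \ref{lem:join} (1) yields the first formula. Lemma \ref{lem:join} (2) yields
\[
q(W[\sigma])=\frac{q(W^*[\sigma'])}{|\langle\sigma\rangle_{3q}|},
\]
so $q(W[\sigma])$ depends only on $q$ and $\sigma$. The formula for infinite $\sigma$ follows by passing to the limit.
\end{proof}

\subsection{A Criterion for Markov Levels}
Fix a block $W$ and an integer $K\geq3$, and put
\[
\rho=\rho_K(W):=K+\xi(W)-\xi(W^*).
\]
This is a rational number whose denominator divides $q(W)$. Given a sign sequence $\sigma$ that is infinite or has even length, put $V=W[\sigma]$ and $Z=W^*[\sigma]$. Define a bi-infinite word by
\[
\mathbf c(\sigma)=\begin{cases}V^*\diamond_KZ&\text{if $\sigma$ is infinite},\\
\cdots\diamond_KV^*\diamond_KZ\diamond_KV^*\diamond_KZ\diamond_K\cdots&\text{if $\sigma$ has even length}.\end{cases}
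\]
The joins displayed here are called \emph{marked}, and all other positions are \emph{unmarked}. In both cases $\mathbf c(\sigma)$ is a chain of copies of $W$ and $W^*$. A marked join lies between two copies of $W^*$. An unmarked join lies between a copy of $W$ and a copy of $W^*$.

\begin{proposition}\label{prop:marked}
The following statements hold.
\begin{itemize}
\item[(1)] If $\sigma$ is infinite, the value of $\mathbf c(\sigma)$ at the marked join is $\rho$.
\item[(2)] If $\sigma$ has even length and $N=q(V)$, then $\rho N\in\mathbb Z$, and the value of $\mathbf c(\sigma)$ at every marked join is $\sqrt{\rho^2N^2-4}/N$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{lem:join} (3) and Proposition \ref{prop:translation}.

For (2), let $\sigma$ have length $2j$ and put $\bar\sigma=(-\sigma_{2j},\dots,-\sigma_1)$. Then $V^*=W^*[\bar\sigma]$ and $Z^*=W[\bar\sigma]$. By Proposition \ref{prop:translation}, the four words $V,Z,V^*,Z^*$ all have denominator $N$, and
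\begin{equation}\label{eq:two-joins}
K+\xi(V)-\xi(Z)=K+\xi(Z^*)-\xi(V^*)=\rho.
\end{equation}
In particular $\rho N\in\mathbb Z$.

Read $\mathbf c(\sigma)$ outwards from the two kinds of marked joins. The words $R_1,R_2$ on the right and $P_1,P_2$ on the left satisfy
\[
R_1=Z\diamond_KR_2,\quad R_2=V^*\diamond_KR_1,\quad P_1=V\diamond_{-K}P_2,\quad P_2=Z^*\diamond_{-K}P_1,
\]
and $\mathbf c(\sigma)=P_i^*\diamond_KR_i$ for $i=1,2$, up to a shift. Define $X_i$ and $Y_i$ by
\begin{align*}
\xi(R_1)&=\xi(Z)+X_1/N,&\xi(R_2)&=\xi(V^*)+X_2/N,\\
\xi(P_1)&=\xi(V)-Y_1/N,&\xi(P_2)&=\xi(Z^*)-Y_2/N.
\end{align*}
By Lemma \ref{lem:join} (1), these four numbers have absolute value at most $1/(2N)$. The same lemma and \eqref{eq:two-joins} give
\[
X_1(\rho N-X_2)=X_2(\rho N-X_1)=1,\qquad Y_1(\rho N-Y_2)=Y_2(\rho N-Y_1)=1.
\]
Hence $X_1=X_2$ and $Y_1=Y_2$, and all four equal the smaller root $X$ of $X^2-\rho NX+1=0$. By Lemma \ref{lem:join} (3), the value at a marked join is
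\[
\rho-\frac{2X}N=\frac{\sqrt{\rho^2N^2-4}}N.\qedhere
\]\end{proof}

\begin{definition}
The pair $(W,K)$ is \emph{dominant} if there is $\rho'<\rho_K(W)$ such that, for every $\sigma$, all values of $\mathbf c(\sigma)$ at unmarked positions are at most $\rho'$.
\end{definition}

\begin{theorem}\label{thm:criterion}
If $(W,K)$ is dominant, then $\rho=\rho_K(W)$ is a Markov level and
\[
\hd E(\rho)\geq\frac{\log2}{2\log(3q(W)+1)}.
\]
In particular, $\rho\in\mathcal R$.
\end{theorem}

\begin{proof}
Let $\sigma$ have even length. As this length tends to infinity, so does $N=q(W[\sigma])$. Hence the marked values eventually exceed $\rho'$, and then $L(\mathbf c(\sigma))=\sqrt{\rho^2N^2-4}/N$. Since $\mathbf c(\sigma)$ is periodic, Theorem \ref{thm:perron} shows that $\rho$ is a Markov level.

Now let $\sigma$ be infinite. Then $L(\mathbf c(\sigma))=\rho$, and the supremum is attained at the marked join. Writing $q=q(W)$, we conclude that $E(\rho)$ contains
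\[
K-\xi(W^*[\sigma])=K-\xi(W^*)-\frac{\langle\sigma\rangle_{3q}}q.
\]
The numbers $\langle\sigma\rangle_{3q}$ form the attractor of the two maps $y\mapsto1/(\pm3q-y)$ on $[-1,1]$. These maps have disjoint images, and their derivatives are at least $(3q+1)^{-2}$. Proposition \ref{prop:ifs} gives the bound.
\end{proof}

\section{Rational Levels Attached to Markov Numbers}\label{sec:markov}
This section proves Theorem \ref{main1}. Fix a Markov number $m\geq5$, take $w$ from Theorem \ref{thm:markov-word}, and put
\[
M=(2,w,2),\qquad\lambda=3m.
\]
Then $M$ is a block with $M^*=M$ and $q(M)=m$.

\subsection{Markov Words with Signs}
For $\mathbf s=(s_i)\in\{\pm1\}^{\mathbb Z}$, define
\[
\mathbf w(\mathbf s)=\cdots\diamond_{3s_{-1}}M\diamond_{3s_0}M\diamond_{3s_1}M\diamond_{3s_2}\cdots.
\]
By \eqref{eq:ab}, this word consists of copies of $w$ separated by \emph{connectors}. The $i$-th connector is $ab$ if $s_i=1$ and $ba$ if $s_i=-1$. The two constant sign sequences give Markov's periodic word and its reversal. The next proposition shows that, for arbitrary signs, only the joins can have a value above $3$.

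\begin{proposition}\label{prop:signs}
The value of $\mathbf w(\mathbf s)$ at its $i$-th join is
\begin{equation}\label{eq:join-value}
3-\frac{s_i}m\Bigl(\langle s_{i+1},s_{i+2},\dots\rangle_\lambda+\langle s_{i-1},s_{i-2},\dots\rangle_\lambda\Bigr).
\end{equation}
The value at every other position is smaller than $3$.
\end{proposition}

\begin{proof}
At the $i$-th join we have $\mathbf w(\mathbf s)=P^*\diamond_{3s_i}R$, where
\[
P=M[-s_{i-1},-s_{i-2},\dots],\qquad R=M[s_{i+1},s_{i+2},\dots].
\]
So \eqref{eq:join-value} follows from Lemma \ref{lem:join} (3), Proposition \ref{prop:translation} and \eqref{eq:bracket}.

An entry $1$ has value smaller than $3$. For the entries $2$ we use the following comparison. If $X$ and $Y$ are distinct right-infinite words in the letters $a,b$, then $\xi(X)<\xi(Y)$ exactly when $X$ has $a$ at the first letter where they differ. This holds because both letters have even length.

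First consider a letter $a$ inside a copy of $w$, and write $\mathbf w(\mathbf s)=X^*aY$. The value at the first entry of this letter is
\[
2+\xi(X)+\frac1{2+\xi(Y)}.
\]
Replace every connector by $ab$. In $Y$ this changes some factors $ba$ into $ab$, so $\xi(Y)$ does not increase. In $X$, which is read backwards, it changes some factors $ab$ into $ba$, so $\xi(X)$ does not decrease. The value is therefore at most a value of the periodic word with period $wab$, and is smaller than $3$ by Theorem \ref{thm:markov-word}. The family of words $\mathbf w(\mathbf s)$ is closed under reversal, so the second entry of the letter is covered as well.

There remains the entry $2$ of a connector that is not the join. By reversal, we may assume that it is the first entry of a connector $ab$. Write $\mathbf w(\mathbf s)=X^*abY$. By \eqref{eq:complement}, the value is
\[
2+\xi(X)+\xi(2,bY)=3+\xi(X)-\xi(bbY).
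\]
Both $X$ and $Y$ begin with $w$ followed by a connector. We claim that the first letter $a$ occurs strictly earlier in $X$ than in $bbY$. This is clear if $w$ contains $a$. If $w=b^k$, then $X$ has an $a$ among its first $k+2$ letters, whereas $bbY$ begins with $b^{k+2}$. Hence $\xi(X)<\xi(bbY)$, and the value is smaller than $3$.
\end{proof}

Call the $i$-th join \emph{isolated} if $s_{i-1}=s_{i+1}=-s_i$. By \eqref{eq:bracket} and Proposition \ref{prop:signs}, every position other than an isolated join has value at most
\begin{equation}\label{eq:rho-prime}
\rho':=3+\frac1m\left(\frac1{\lambda-1}-\frac1{\lambda+1}\right)=3+\frac2{m(\lambda^2-1)}<3+\frac2{m\lambda}.
\end{equation}

\subsection{The Main Theorem for Markov Numbers}
Recall the numbers $U_n$ and $\rho_{m,n}$ from Theorem \ref{main1}.

\begin{theorem}\label{thm:markov-levels}
For every Markov number $m\geq5$ and every $n\geq1$, the number $\rho_{m,n}$ is a Markov level. For $n\geq2$,
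\[
\hd E(\rho_{m,n})\geq\frac{\log2}{2\log(3mU_n+1)}.
\]
\end{theorem}

\begin{proof}
Let $+^n$ and $-^n$ be the constant sign sequences of length $n$. Put $W=M[+^n]$, so that $W^*=M[-^n]$. By induction, $\langle+^n\rangle_\lambda=U_{n-1}/U_n\geq1/\lambda$. Proposition \ref{prop:translation} and the recursion for denominators in its proof give
\[
\rho_3(W)=3+\frac{2\langle+^n\rangle_\lambda}m=\rho_{m,n}>\rho',\qquad q(W)=mU_n.
\]
Every word $\mathbf c(\sigma)$ attached to $(W,3)$ has the form $\mathbf w(\mathbf s)$.

Suppose that $n\geq2$. A join inside a copy of $W$ or $W^*$ has a neighbor of its own sign. A join between $W$ and $W^*$ has one neighbor of each sign. Thus only marked joins are isolated, and $(W,3)$ is dominant by \eqref{eq:rho-prime}. Theorem \ref{thm:criterion} gives both assertions.

Suppose that $n=1$. Take $\sigma=(+,-,\dots,+,-)$ of length $2j$. Then $W[\sigma]^*$ and $W^*[\sigma]$ are both equal to $M[-(++--)^j]$. Hence $\mathbf c(\sigma)=\mathbf w(\mathbf s)$, where $\mathbf s$ has period
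\[
(s_0,s_1,\dots,s_{4j+1})=+-(++--)^j
\]
and the join with index $0$ is marked. The isolated joins in this period have indices $0$ and $1$. Since $s_{1-i}=-s_i$ for all $i$, formula \eqref{eq:join-value} gives them the same value. By Proposition \ref{prop:marked} (2) and \eqref{eq:rho-prime},
\[
L(\mathbf c(\sigma))=\frac{\sqrt{\rho_{m,1}^2N^2-4}}N,\qquad N=q(W[\sigma]),
\]
for all large $j$. Theorem \ref{thm:perron} shows that $\rho_{m,1}$ is a Markov level.
\end{proof}

\begin{corollary}\label{cor:all-m}
For every Markov number $m$, we have $3+2/(3m^2)\in\mathcal L$.
\end{corollary}

\begin{proof}
For $m\geq5$ this number is $\rho_{m,1}$. For $m=1,2$ we exhibit it as a limit of Lagrange constants of periodic words.

For $m=1$, take the period $(3,3)(2,1,2)^j$. The two entries $3$ have the same value by symmetry, and all other values are smaller than $2+\frac34+\frac12$. As $j\to\infty$, the value at an entry $3$ tends to $3+z+1/(3+z)$, where $z=[0;\overline{2,1,2}]$. Since $3z^2+7z-3=0$, the limit is $11/3$.

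For $m=2$, take the period $(2,1,1,2,1,1)(2,2,2,1,1)^j$. The first two entries $2$ have the same value by symmetry, and all other values are smaller than $2+\frac35+\frac37<\frac{19}6$. The value at these two entries tends to $2+z+(3+z)/(5+2z)$, where $z=[0;\overline{1,1,2,2,2}]$. Since $12z^2+22z-17=0$, the limit is $19/6$.
\end{proof}

\begin{example}
Table \ref{table:levels} lists the first levels. For $m=5$ and $n=1$, we have
\[
W=(2,2,2,1,1,2),\qquad\xi(W)=\frac{31}{75},\qquad\xi(W^*)=\frac{29}{75},\qquad\rho_{5,1}=\frac{227}{75}.
\]
The cases $j=0$ and $j=1$ in the proof of Theorem \ref{thm:markov-levels} give $N=75$ and $N=3796950$. The first of the corresponding constants is
\[
\frac{\sqrt{227^2-4}}{75}=\sqrt{9+\frac4{25}}.
\]
For general $m$, the case $j=0$ gives $N=3m^2$ and the constant $\sqrt{9+4/m^2}$ of Crisp and Moran \cite{CM}.
\end{example}

\begin{table}[ht]
\centering
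\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$m$&$\rho_{m,1}=3+2/(3m^2)$&$\rho_{m,2}=3+6/(9m^2-1)$\\
\hline
$5$&$227/75$&$339/112$\\
$13$&$1523/507$&$2283/760$\\
$29$&$7571/2523$&$11355/3784$\\
$34$&$5203/1734$&$31215/10403$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Markov levels attached to small Markov numbers}\label{table:levels}
\end{table}

\section{Distribution of Markov Levels}\label{sec:distribution}
This section proves Theorems \ref{main2} and \ref{main3}. In each case we find a large family of dominant pairs in which the two halves of the block can be chosen independently.

\subsection{Dominant Pairs near 3}
Put $\varphi=(1+\sqrt5)/2$ and $\psi=\varphi^{-2}=e^{-\gamma}$. Write $1^g$ for a run of $g$ entries equal to $1$. In a word $\cdots1^{g}\,a\,1^{g'}\,a\cdots$, we call the lengths $g,g',\dots$ the \emph{gaps}. Below, $G$ is a large even integer.

\begin{lemma}\label{lem:gaps}
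There is an absolute constant $\kappa>0$ with the following property. Consider a bi-infinite word of the above form whose gaps are all finite and at least $G$. Suppose that a letter $a$ separates gaps $G+i$ and $G+j$. Then the value at the entry of this letter adjacent to the gap $G+i$ is
\[
3+\kappa\psi^G\bigl(f(i,j)+o(1)\bigr),\qquad f(i,j):=(-\psi)^{j+2}-(-\psi)^i.
\]
The error tends to $0$ as $G\to\infty$, uniformly in the word and the position.
\end{lemma}

\begin{proof}
The map $h(y)=1/(1+y)$ satisfies
\[
\frac{h(y)-\varphi^{-1}}{h(y)+\varphi}=-\psi\,\frac{y-\varphi^{-1}}{y+\varphi}.
\]
Let $g,g'\geq G$. Then $\xi(1^ga1^{g'}\cdots)=h^g(y)$, where $y=y_0+o(1)$ and $y_0=[0;2,2,\overline1]<\varphi^{-1}$. Iterating the preceding identity gives
\begin{equation}\label{eq:run}
\xi(1^ga1^{g'}\cdots)=\varphi^{-1}-\kappa(-\psi)^g+o(\psi^G),\qquad\kappa=\sqrt5\,\frac{\varphi^{-1}-y_0}{\varphi+y_0}.
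\end{equation}
By \eqref{eq:complement}, the value in question is
\[
2+\xi(1^{G+i}a\cdots)+\xi(2,1^{G+j}a\cdots)=3+\xi(1^{G+i}a\cdots)-\xi(1^{G+j+2}a\cdots).
\]
Substituting \eqref{eq:run} and using that $G$ is even proves the lemma.
\end{proof}

Let $\mathcal W_G$ be the set of words of even length of the form $W=(2,u,2)$, where
\[
u=1^G\,a\,1^{G+2}\,a\,1^{g_1}\,a\cdots1^{g_k}\,a\,1^{G+2},\qquad k\geq1,\quad g_1,\dots,g_k\geq G+2.
\]

\begin{proposition}\label{prop:gaps}
For all large even $G$ and all $W\in\mathcal W_G$, the pair $(W,3)$ is dominant, and
\[
0.12\,\kappa\psi^G\leq\rho_3(W)-3\leq0.13\,\kappa\psi^G.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:ab}, each $\mathbf c(\sigma)$ consists of copies of $u$ and $u^*$ separated by connectors $ab$ or $ba$. A connector separates two gaps and lengthens one of them by $2$. Thus Lemma \ref{lem:gaps} applies.

Every gap is at least $G+2$, except for those copies of the first gap of $u$ that have not been lengthened. Such a gap equals $G$. One of its neighbors is the second gap of $u$, which is $G+2$. Its other neighbor lies across a connector, and there are two cases.
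\begin{itemize}
\item At an unmarked join the word reads $u^*ab\,u$ or $u^*ba\,u$. The neighbor is a lengthened copy of the same gap, so it is $G+2$.
\item At a marked join the word reads $u^*ab\,u^*$. The neighbor is the lengthened last gap of $u$, so it is $G+4$. The marked entry is adjacent to this neighbor.
\end{itemize}
Hence a marked entry has
\[
f(4,0)=\psi^2-\psi^4=0.1246\ldots,
\]
while every unmarked entry $2$ falls under one of the cases
\[
f(0,j)<0,\qquad f(2,0)=0,\qquad f(i,j)\leq\psi^3+\psi^4=0.0770\ldots\quad(i,j\geq2).
\]
Entries $1$ have value smaller than $3$. For large $G$, all unmarked values are therefore at most $3+0.1\,\kappa\psi^G$. For infinite $\sigma$ the marked value is $\rho_3(W)$, by Proposition \ref{prop:marked} (1). This gives the stated bounds for $\rho_3(W)$, and dominance follows.
\end{proof}

\subsection{Dimension and Counting}
The next theorem shows that every point of a large subset of $\mathcal L$ is approximated by rational points of $\mathcal L$ with controlled denominators.

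\begin{theorem}\label{thm:near3}
There is an absolute constant $C>1$ with the following property. For every sufficiently small $\varepsilon>0$, there are a compact set $\mathcal S\subset(3,3+\varepsilon)$ with
\[
\hd\mathcal S>d(3+\varepsilon/C)
\]
and constants $A,H_0$ such that, for all $t\in\mathcal S$ and $H\geq H_0$, some $\rho\in\mathcal R\cap(3,3+\varepsilon)$ of denominator at most $H$ satisfies $|t-\rho|\leq A/H$.
\end{theorem}

\begin{proof}
Let $G$ be the least even integer with $\kappa\psi^G\leq\varepsilon$. Put
\[
B=\{1^ga\mid G+2\leq g\leq G^2\},\qquad X=(2,\,1^Ga1^{G+2}a),\qquad Y=(2,\,1^{G+2}a).
\]
Let $\mathcal S$ be the compact set of all numbers
\[
t=3+\xi(XR)-\xi(YS),
\]
where $R$ and $S$ are infinite concatenations of elements of $B$.

We first approximate such a number $t$. Let $\eta>0$ be small in terms of $G$, and let $H$ be large. Let $R_0$ and $S_0$ be the longest prefixes of $R$ and $S$ that consist of whole elements of $B$ and satisfy $q(R_0),q(S_0)\leq\eta\sqrt H$. As $B$ is finite, \eqref{eq:mult} shows that both denominators are at least $\eta'\sqrt H$, for some $\eta'>0$ depending only on $G$ and $\eta$. Choose $g\in\{G+2,G+3\}$ so that
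\[
W=X\,R_0\,1^g\,S_0^*\,Y^*
\]
has even length. Then $W\in\mathcal W_G$. By Proposition \ref{prop:gaps} and Theorem \ref{thm:criterion}, the number $\rho=\rho_3(W)$ belongs to $\mathcal R\cap(3,3+\varepsilon)$. If $\eta$ is small enough, \eqref{eq:mult} gives $q(W)\leq H$, so the denominator of $\rho$ is at most $H$. The word $W$ begins with $XR_0$, and $W^*$ begins with $YS_0$. Therefore
\[
|t-\rho|\leq q(R_0)^{-2}+q(S_0)^{-2}\leq\frac2{(\eta')^2H}.
\]
Letting $H\to\infty$ and using the bounds in Proposition \ref{prop:gaps}, we also obtain $\mathcal S\subset(3,3+\varepsilon)$.

We next estimate the dimension. The set $\mathcal K(B)$ is the attractor of the maps
\[
y\mapsto[0;1^g,2,2+y]\qquad(G+2\leq g\leq G^2)
\]
on $[0,1]$. Their images are disjoint. Their derivatives are at least $c\psi^g$ in absolute value for an absolute constant $c\in(0,1)$, because $q(1^ga)=O(\varphi^g)$. Put
\[
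C_1=1+2\gamma-\log c,\qquad r=\gamma G+C_1,\qquad\delta=\omega(r).
\]
Comparing with an integral and using \eqref{eq:omega}, we find
\[
\sum_{g=G+2}^{G^2}(c\psi^g)^\delta\geq\frac{c^\delta e^{-\gamma\delta(G+2)}}{\gamma\delta}\Bigl(1-e^{-\gamma\delta(G^2-G-2)}\Bigr)=e^\delta\Bigl(1-e^{-\gamma\delta(G^2-G-2)}\Bigr).
\]
By \eqref{eq:omega-asymptotic}, $\gamma\delta\sim(\log G)/G$. The last bracket is thus $1-o(\delta)$, and the sum is at least $1$ for large $G$. Proposition \ref{prop:ifs} gives $\hd\mathcal K(B)\geq\delta$. Since $2\delta<1$, Theorem \ref{thm:sum} gives
\[
\hd\mathcal S\geq2\omega(r).
\]

Finally, for fixed $C_2>0$ we have $\omega(r)-\omega(r+C_2)\sim C_2r^{-2}\log r$ by \eqref{eq:omega-asymptotic}. Choose $C_2$ larger than the implied constant in Theorem \ref{thm:EGMR}. Then
\[
2\omega(r)>d(3+e^{-r-C_2})
\]
for all large $r$. The minimality of $G$ gives $e^{-\gamma G}=\psi^G>\psi^2\varepsilon/\kappa$. Hence $e^{-r-C_2}\geq\varepsilon/C$ for an absolute constant $C>1$, and the monotonicity of $d$ completes the proof.
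\end{proof}

\begin{corollary}\label{cor:near3}
Theorem \ref{main2} holds.
\end{corollary}

\begin{proof}
We have
\[
\mathcal S\subset\overline{\mathcal R\cap(3,3+\varepsilon)}\subset\mathcal L\cap[3,3+\varepsilon],
\]
which gives the inequalities in (1). The ratio of the bounds tends to $1$ by Theorem \ref{thm:EGMR} and \eqref{eq:omega-asymptotic}.

The intervals of radius $A/H$ centered at the numbers counted in (2) cover $\mathcal S$. The lower box dimension of $\mathcal S$ is at least its Hausdorff dimension, so there are at least $H^{\hd\mathcal S-o(1)}$ such numbers. Since $\hd\mathcal S>d(3+\varepsilon/C)$, this proves (2).
\end{proof}

\subsection{Levels near 4 and in Hall's Ray}
Away from $3$, dominance follows from bounds on the entries alone.

\begin{theorem}\label{thm:higher}
We have $\hd\bigl(\overline{\mathcal R}\cap[23/6,25/6]\bigr)=1$ and $[8,\infty)\subset\overline{\mathcal R}$.
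\end{theorem}

\begin{proof}
Let $W=(2,u,2)$, where $u$ is a word of even length with entries in $\{1,2\}$, and take $K=4$. Both $\xi(W)$ and $\xi(W^*)$ lie in $(\frac13,\frac12)$, so $|\rho_4(W)-4|<\frac16$. All unmarked entries of $\mathbf c(\sigma)$ are $1$ or $2$, and a marked entry occurs in the pattern $2,3,1,1$. In particular, neither $2,1,3$ nor $3,1,2$ occurs. Both continued fractions contributing to the value at an entry $2$ are therefore smaller than $\frac34$. All unmarked values are smaller than $\frac72$, and $(W,4)$ is dominant.

The two halves of $u$ can be chosen independently. Hence $\overline{\mathcal R}$ contains
\[
4+F(\mathcal K(\{1,2\}))-F(\mathcal K(\{1,2\})),\qquad F(y)=\frac1{2+y}.
\]
This set lies in $[23/6,25/6]$, and it has dimension one by Theorem \ref{thm:sum} and Good's estimate.

Now let $t>8$. By Hall's theorem, $t=K-1+y_1+y_2$ with $K\in\mathbb Z$ and $y_1,y_2\in\mathcal K(\{1,2,3,4\})$. Here $K\geq8$. For $j\geq2$, let $X$ and $Y$ consist of the first $j$ partial quotients of $y_1$ and of $1-y_2$, and put $W=XY^*$. Then $\rho_K(W)\to t$ as $j\to\infty$. By \eqref{eq:complement}, the entries of $W$ are at most $5$. So the unmarked entries of $\mathbf c(\sigma)$ are at most $6$, and the unmarked values are smaller than $8$. Thus $(W,K)$ is dominant for large $j$, and $t\in\overline{\mathcal R}$ by Theorem \ref{thm:criterion}.
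\end{proof}

\section{Uniqueness Questions above 3}\label{sec:questions}
Frobenius's conjecture \cite{Frobenius} is equivalent to the statement that a Markov constant smaller than $3$ determines its form up to scaling and $GL(2,\mathbb Z)$-equivalence; see \cite{Aigner}. At $3$ there are uncountably many classes, but they form a family of dimension zero. Theorems \ref{main1} and \ref{main2} show that even this weak form of uniqueness fails arbitrarily close to $3$, and that it already fails among the forms that attain their minimum.

Our construction relies on a rational translation between two Cantor sets. We do not know whether rationality is necessary in the range where the spectra have dimension smaller than one.

\begin{question}
Is $\hd E(\rho)=0$ for every irrational $\rho<t_1$?
\end{question}

Theorem \ref{main2} gives only a lower bound for the number of rational points. By analogy with the counting problem for the middle-third Cantor set raised in \cite{BFR}, we ask for the true exponent.

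\begin{question}
Let $3<t<t_1$. Is the number of rational points of $\mathcal L\cap(3,t)$ with denominator at most $H$ equal to $H^{d(t)+o(1)}$?
\end{question}

\end{document}
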